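\documentclass{amsart}
\usepackage[a4paper,hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}

\title[Rabi spectra from constraint polynomials]{One- and two-photon quantum Rabi models --\\ The entire spectrum from the constraint polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quasi-exact (Juddian) eigenvalues of the quantum Rabi models occur on the zero loci of the constraint polynomials. Numerical work has repeatedly suggested that these polynomials also govern the rest of the spectrum.

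In this paper, we prove an exact form of this expectation. For the one- and two-photon asymmetric models, with arbitrary parameters in the range of discrete spectrum, we obtain a quantization condition built only from the sine function and a limit of the constraint recurrence, and we identify all of its roots. For integer bias, the condition contains the square root of the inter-constraint polynomial.

We deduce that the zeros of this polynomial approximate low eigenvalues at strong coupling, with a sharp exponentially small error for one photon, and we determine the true scope of the approximation for two photons. We also show that the two-photon spectrum is the set of scattering poles of one scalar Schr\"odinger operator. This gives all crossings between even and odd levels: their constraint is the inter-constraint polynomial again, with energy and bias exchanged and the coupling inverted.
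\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum Rabi model (QRM) couples a two-level system to one mode of light. Together with its asymmetric version (AQRM) and its asymmetric two-photon version (2pAQRM), it has been studied intensively since Braak described its spectrum by the zeros of transcendental $G$-functions \cite{B11}; see \cite{B23} for two photons. The Hamiltonians are
\begin{align}
H^{1p}_\e&=a^\dag a+g(a+a^\dag)\sigma_z+\Delta\sigma_x+\tfrac\e2\sigma_z,\label{H1}\\
H^{2p}_\e&=a^\dag a+\tfrac12+g\big(a^2+(a^\dag)^2\big)\sigma_z+\Delta\sigma_x+\tau\e\sigma_z,\qquad \tau=\sqrt{1-4g^2},\label{H2}
\end{align}
where $[a,a^\dag]=1$, $g>0$ is the coupling, $2\Delta\ge0$ the level splitting and $\e\in\R$ the bias. For \eqref{H2} we assume $g<1/2$, so that both spectra are discrete.

A small part of the spectrum is algebraic. The $N$-th baseline carries a Juddian eigenvalue when the $N$-th term of a three-term recurrence $P_k^{(N)}$, the \emph{constraint polynomial}, vanishes \cite{K85,KRW,RBW26}. For integer bias $\e=\ell$, one constraint polynomial divides another, which produces level crossings. The quotient $A^{(\ell)}$ is the \emph{inter-constraint polynomial}. At the same values of the bias the models have a hidden symmetry \cite{MBB,KD26,L26}.

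Two observations indicate that these polynomials know much more. First, the generalized adiabatic approximation \cite{LB21,LFTB} reproduces whole energy curves of the AQRM from the constraint polynomials. Second, Reyes-Bustos and Wakayama found that the curves $A^{(\ell)}=0$ follow the lowest energy curves closely \cite{RBW22,RBW26}, although those curves contain no Juddian point. They call this the \emph{excellent approximation}, and suggest in \cite{RBW26} that the degeneracies may determine the whole spectrum.

In this paper, we give the exact statement behind both observations. We let $N$ be a continuous energy variable and let $k\to\infty$ in the constraint recurrence. After normalization, $P_k^{(N)}$ converges to an entire function $\Pi_\e$ of the energy. Our main result, Theorem \ref{main}, is the quantization condition
\begin{equation}\label{QC}
\sin\pi N\,\sin\pi(N+\e)=\frac{\pi^2\Delta^2}{\nu}\,\Pi_\e\,\Pi_{-\e},
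\end{equation}
with $\nu=1$ for one photon and $\nu=4$ for two. Every eigenvalue is a root, with its multiplicity, and there are no exceptional cases. The remaining roots form a mirror spectrum in an explicit left half-plane. For two photons they are the negatives of the eigenvalues of the other parity. For the QRM itself, an eigenvalue $\lambda=N-g^2$ of parity $\pm$ satisfies
\begin{equation}\label{QRM}
\sin\pi N=\pm\pi\Delta\,e^{2g^2}\lim_{k\to\infty}\frac{(-1)^kP_k^{(N,0)}(4g^2,\Delta^2)}{(k!)^2}.
\end{equation}

We then obtain the following results.
\begin{itemize}
\item For integer bias, \eqref{QC} takes the form $\sin\pi N=\pm C\sqrt{A^{(\ell)}}\,\Pi_\ell$. Thus the hyperelliptic curve of \cite{RBW22,RBW26} enters the equation of every eigenvalue (Corollary \ref{hyper}).
\item The excellent approximation holds for the AQRM with an error of exact exponential order $e^{-4g^2}$ (Theorem \ref{EA1}). For the 2pAQRM and $g\to1/2$ it holds for half of the zeros when $\Delta<1/2$, and fails when $\Delta>1/2$ (Theorem \ref{EA2} and Remark \ref{scope}).
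\item The eigenvalues of $H^{2p}_\e/\tau$ are the scattering poles of
\begin{equation}\label{S}
\mathcal S=-\frac{d^2}{ds^2}-\frac{\e^2-\frac14}{\cosh^2s}-\frac{\Delta^2}{\cosh^2s-4g^2}
\end{equation}
(Theorem \ref{jost}). This yields a necessary and sufficient algebraic condition for opposite-parity degeneracy (Theorem \ref{opp}), a question left open in \cite[\S7.2]{RBW26}.
\item The quantization and degeneracy conditions carry over to the non-commutative harmonic oscillator (NCHO) of \cite{PW01} (Corollary \ref{ncho}).
\end{itemize}
We also prove the density conjecture of \cite[\S4.2]{RBW26}. The conjectures of that paper on the number of Juddian solutions and on the square of the hidden symmetry are neither proved nor used here.

The tools are classical. The periodicity argument in Section \ref{sec:quant} is Hill's \cite[\S19.42]{WW}. Connection coefficients were expressed as limits of recurrences by Sch\"afke and Schmidt \cite{SS80}; see also \cite{LN22}. A monodromy quantization of the QRM through Painlev\'e V was proposed in \cite{CAQ}. To our knowledge, the exact link between the constraint polynomials and the regular spectrum is new.

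The paper is organized as follows. Section \ref{sec:models} puts both models in a common tridiagonal form. Section \ref{sec:fun} constructs $\Pi_\e$ and derives its symmetries from a Heun equation. Section \ref{sec:quant} proves the main theorem. Section \ref{sec:deg} treats scattering and degeneracies, and Section \ref{sec:EA} the excellent approximation.

\section{The models and their constraint polynomials}\label{sec:models}

In this section, we fix the notation and show that the constraint polynomials and the truncated Hamiltonians are minors of one tridiagonal matrix. Throughout, $x=4g^2$ and $y=\Delta^2$.

\subsection{Constraint polynomials}

The 2pAQRM preserves the photon number modulo $2$, which we call the \emph{parity} $\rho\in\{0,1\}$. The operator $e^{\pi ia^\dag a/2}\sigma_x$ conjugates $H^{2p}_\e$ to $H^{2p}_{-\e}$ and preserves parity. We parametrize the energy $\lambda\in\C$ by $N\in\C$ as follows:
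\[
\lambda=N-g^2+\tfrac\e2\quad\text{(AQRM)},\qquad z:=\lambda/\tau=2N+\rho+\tfrac12+\e\quad\text{(2pAQRM)}.
\]
The baselines are the energies with $N\in\Z_{\ge0}$. At fixed energy, $\e\mapsto-\e$ replaces $N$ by $N+\e$.

\begin{dfn}[\cite{KRW,RBW26}]
Let $P_{-1}=0$ and $P_0=1$. For the AQRM, $P_k=P_k^{(N,\e)}(x,y)$ is defined by
\[
P_k=\big(y+kx-k(k+\e)\big)P_{k-1}-k(k-1)(N-k+1)xP_{k-2}.
\]
For the 2pAQRM, $P_k=P_k^{(N,\rho,\e)}(x,y)$ is defined by
\[
P_k=\big(y+4xk(z-k)-4k(k+\e)\big)P_{k-1}-16k(k-1)(N-k+1)(N-k+\rho+\tfrac12)xP_{k-2}.
\]
We omit $\rho$ in statements that cover both models.
\end{dfn}

Each $P_k$ is a polynomial in $N$, so it makes sense at every energy. We recall two facts from \cite{KRW,RBW22} and \cite[\S\S4.1, 5.1, 6.1]{RBW26}. For $\Delta>0$, the constraint condition for a Juddian solution on the $N$-th baseline is $P_N^{(N,\e)}=0$. For $\ell\in\Z_{\ge0}$ there is a polynomial $A^{(\ell)}$ in $x$, $y$ and the energy such that, on every baseline,
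\begin{equation}\label{div}
P_{N+\ell}^{(N+\ell,-\ell)}=A^{(\ell)}P_N^{(N,\ell)}.
\end{equation}
For the 2pAQRM we write it as $A^{(\ell)}(z;x,y)$; it is even in $z$ and independent of $\rho$. For instance, $A^{(1)}=x(z^2-\frac14)+y$.

\subsection{A common tridiagonal form}

For $0\le\kappa<1$ and $\e,\theta,c,Y\in\C$, put
\begin{align*}
d(\xi)&=\xi\big((1+\kappa)\xi+\theta-\e\big)-Y,\\
b(\xi)&=\kappa(\xi-\tfrac12)^2+(\theta-\kappa\e)(\xi-\tfrac12)-\tfrac12\e\theta+c,\qquad w(\xi)=\xi(\xi-1)b(\xi).
\end{align*}
For $\eta-\xi\in\Z_{\ge0}$, let $K[\xi,\eta]$ be the continuant on the sites $\xi,\xi+1,\dots,\eta$:
\[
K[\xi,\eta]=d(\eta)K[\xi,\eta-1]-w(\eta)K[\xi,\eta-2],\qquad K[\xi,\xi-1]=1,\quad K[\xi,\xi-2]=0.
\]
It factors between the sites $\zeta-1$ and $\zeta$ whenever $w(\zeta)=0$. The two models correspond to $Y=y/\nu$ and the following values.
\[
\begin{array}{l|ccccc}
&\kappa&\theta&c&\nu&b(\xi)\\\hline
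\text{AQRM}&0&x&x(\lambda+g^2+\frac12)&1&x(\xi+N)\\[2pt]
\text{2pAQRM}&x&xz&\frac x4(z^2+\e^2-\frac14)&4&x(\xi+N)(\xi+N+\rho-\frac12)
\end{array}
\]
At fixed energy, $\kappa,\theta,c$ depend neither on $\rho$ nor on the sign of $\e$.

We diagonalize the upper oscillator in \eqref{H1} by a displacement, and in \eqref{H2} by a squeezing (cf.\ \cite[\S3.1]{RBW26}). The off-diagonal entries remain $\Delta$, and the diagonal entries become
\begin{align*}
&a^\dag a-g^2+\tfrac\e2,&&a^\dag a-2g(a+a^\dag)+3g^2-\tfrac\e2&&\text{(AQRM)},\\
&\tau(a^\dag a+\tfrac12+\e),&&\tau^{-1}\big[(1+x)(a^\dag a+\tfrac12)-2g(a^2+(a^\dag)^2)\big]-\tau\e&&\text{(2pAQRM)}.
\end{align*}
Let $H^{[k]}$ be the compression of this operator to the first $k$ number states in each component, taken of parity $\rho$ for the 2pAQRM.

\begin{lem}\label{minors}
We have $\det(H^{[k]}-\lambda)=\nu^kK[-N,-N+k-1]$ and $P_k=(-\nu)^kK[-k,-1]$.
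\end{lem}

\begin{proof}
Label the $j$-th state, $j\ge0$, by $\xi=j-N$. Let $X=\operatorname{diag}(\xi)$, and let $B$ be the symmetric tridiagonal matrix with diagonal $(1+\kappa)\xi+\theta-\e$ and entry $-\sqrt{b(\xi)}$ between $\xi-1$ and $\xi$. The diagonal blocks of $H^{[k]}-\lambda$ are $X,B$ for the AQRM and $2\tau X,2\tau^{-1}B$ for the 2pAQRM. The determinant is therefore $\det(\nu XB-y)$, which gives the first formula. The second follows by comparing recurrences.
\end{proof}

\section{Constraint functions}\label{sec:fun}

In this section, we pass to the limit in the continuants and study the resulting entire functions.

\subsection{Limits of continuants}

\begin{lem}\label{conv}
Let $p_k=(1+\beta_k+\gamma_k)p_{k-1}-\beta_kp_{k-2}$ for $k\ge1$, where $|\beta_k|\le q<1$ and $S=\sum|\gamma_k|<\infty$.
\begin{enumerate}
\item The sequence $p_k$ converges. The convergence is uniform in families with bounded initial data, a common $q$ and $|\gamma_k|\le Ck^{-2}$.
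\item If $p_{-1}=0$, $p_0=1$ and $S\le1$, then $\lim p_k=\sum_{k\ge0}\beta_1\cdots\beta_k+O_q(S)$.
\item If $p_0=1$, $\beta_1=0$ and $|\beta_k|,|\gamma_k|\le\frac14$ for all $k$, then $\lim p_k\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
The differences $\delta_k=p_k-p_{k-1}$ satisfy $\delta_k=\beta_k\delta_{k-1}+\gamma_kp_{k-1}$. Hence $M_k=|p_k|+\frac q{1-q}|\delta_k|$ satisfies $M_k\le(1+\frac{|\gamma_k|}{1-q})M_{k-1}$, and $p_k$ is bounded. Now
\[
|\delta_k-\beta_1\cdots\beta_k\delta_0|\le\sup_j|p_j|\sum_{j\le k}q^{k-j}|\gamma_j|
\]
gives (1) and (2). For (3), put $e_k=p_k/p_{k-1}-1$. Then $e_1=\gamma_1$ and $e_k=\gamma_k+\beta_ke_{k-1}/(1+e_{k-1})$. By induction $|e_k|\le|\gamma_k|+\frac12|e_{k-1}|\le\frac12$. Thus $\sum|e_k|<\infty$ and $\prod(1+e_k)\neq0$.
\end{proof}

As $|\xi|\to\infty$ we have, locally uniformly in the parameters,
\begin{equation}\label{asym}
\beta(\xi):=\frac{b(\xi)}{(\xi-\e)(\xi-1-\e)}=\kappa+\frac{\theta+\kappa\e}\xi+O(\xi^{-2}),\qquad
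\frac{d(\xi)}{\xi(\xi-\e)}=1+\beta(\xi)+O(\xi^{-2}).
\end{equation}
By Lemma \ref{conv}(1), applied from a large index on, the first of the limits
\begin{equation}\label{RL}
R(\xi)=\lim_{k\to\infty}\frac{K[\xi,\xi+k-1]}{\Gamma(k+\xi)\Gamma(k+\xi-\e)},\qquad
L(\xi)=\lim_{k\to\infty}\frac{K[\xi-k+1,\xi]}{\Gamma(k-\xi)\Gamma(k-\xi+\e)}
\end{equation}
exists locally uniformly, and is entire in $(\xi,\e,\theta,c,Y)$. The substitution $(\e,\theta)\mapsto(-\e,-\theta)$ turns $d(\xi)$ into $d(-\xi)$ and $w(\xi)$ into $w(1-\xi)$. So the same holds for the second limit, and
\begin{equation}\label{refl}
L(\xi;\e,\theta)=R(-\xi;-\e,-\theta).
\end{equation}

Let $G(v)=\exp\big(-\theta\int_0^v\frac{du}{1-\kappa u}\big)$. Powers of $G$ are defined through this exponent.

\begin{dfn}
The \emph{constraint function} is $\Pi_\e=(1-\kappa)^{1/2}G(1)^{-1/2}L(-1)$. By Lemma \ref{minors}, for the AQRM and the 2pAQRM respectively,
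\[
\Pi_\e(\lambda)=e^{2g^2}\lim_{k\to\infty}\frac{(-1)^kP_k^{(N,\e)}(x,y)}{k!\,\Gamma(k+1+\e)},\qquad
\Pi_\e(z)=\tau^{1-z}\lim_{k\to\infty}\frac{(-1)^kP_k^{(N,\rho,\e)}(x,y)}{4^kk!\,\Gamma(k+1+\e)}.
\]
The latter does not depend on $\rho$. We always take $\Pi_\e$ and $\Pi_{-\e}$ at the same energy.
\end{dfn}

\subsection{Heun picture of the constraint functions}

Consider the Heun operator, confluent if $\kappa=0$,
\[
\Lambda=\Lambda_{\e,\theta}=v(1-v)(1-\kappa v)\partial_v^2-v\big[(1+\e)(1-\kappa v)+(\kappa-\theta)(1-v)\big]\partial_v+b(0)v.
\]
Direct computation gives
\begin{equation}\label{mono}
(\Lambda+Y)v^k=k(k-1)v^{k-1}-d(-k)v^k+b(-k)v^{k+1}
\end{equation}
and the operator identities
\begin{equation}\label{gauge}
\Lambda_{-\e,\theta}\,(1-v)^\e=(1-v)^\e\Lambda_{\e,\theta},\qquad \Lambda_{\e,\theta}\,G=G\,\Lambda_{\e,-\theta}.
\end{equation}
By \eqref{mono}, the unique power series solution of $(\Lambda+Y)f=0$ with $f(0)=0$, $f'(0)=1$ is
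\[
f_{\e,\theta}(v)=\sum_{k\ge0}\frac{K[-k,-1]}{k!\,(k+1)!}v^{k+1},\qquad |v|<1.
\]
Hence $f_{-\e,\theta}=(1-v)^\e f_{\e,\theta}$ and $f_{\e,\theta}=Gf_{\e,-\theta}$.

The operator $\Lambda+Y$ is also tridiagonal in the basis $(1-v)^j$, $j\ge0$, and its lowering coefficient is $(1-\kappa)j(j+\e)$. Let $E_j^{(\e)}$ be its leading principal minor of size $j$. The normalized Frobenius solution at $v=1$ is
\[
\varphi_\e(v)=\sum_{j\ge0}\frac{E_j^{(\e)}}{(\kappa-1)^jj!\,\Gamma(j+1+\e)}(1-v)^j,
\]
which is entire in $(\e,\theta,c,Y)$. For $\e=-\ell$, $\ell\in\Z_{\ge0}$, the first $\ell$ terms vanish, and \eqref{gauge} gives
\begin{equation}\label{frob}
\varphi_{-\ell}=(\kappa-1)^{-\ell}E_\ell^{(-\ell)}(1-v)^\ell\varphi_\ell.
\end{equation}
This local identity holds for every $\kappa\ne1$.

\begin{prop}\label{sym}
The function $\Pi_\e$ is even in $\theta$; in particular, $\Pi_\e(-z)=\Pi_\e(z)$ for the 2pAQRM. For both models and $\ell\in\Z_{\ge0}$,
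\[
A^{(\ell)}=\nu^\ell E_\ell^{(-\ell)},\qquad \Pi_{-\ell}=\frac{A^{(\ell)}}{\nu^\ell(\kappa-1)^\ell}\,\Pi_\ell .
\]
\end{prop}

\begin{proof}
The $k$-th Taylor coefficient of $f'$ is $(L(-1)+o(1))\Gamma(k+1+\e)/k!$. So for $\e>0$,
\[
(1-v)^{1+\e}f'(v)\to\Gamma(1+\e)L(-1),\qquad(1-v)^{1+\e}f(v)\to0\qquad(v\uparrow1).
\]
Together with $f_{\e,\theta}=Gf_{\e,-\theta}$ this gives $L(-1;\e,\theta)=G(1)L(-1;\e,-\theta)$, which is the evenness. Together with Abel's formula for the Wronskian it gives
\begin{equation}\label{wr}
\varphi_\e f'-\varphi_\e'f=L(-1)\,(1-v)^{-1-\e}\exp\int_1^v\frac{\kappa-\theta}{1-\kappa u}\,du .
\end{equation}
Both identities extend to all $\e$ by analyticity. From \eqref{frob} and \eqref{wr} we get $\Pi_{-\ell}=(\kappa-1)^{-\ell}E_\ell^{(-\ell)}\Pi_\ell$.

It remains to identify the minor. Let $N\in\Z_{\ge0}$. Since $b(-N)=0$, the operator $\Lambda+Y$ preserves the polynomials of degree at most $N$. By \eqref{mono} its determinant there is
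\[
(-1)^{N+1}K[-N,0]=\nu^{-N}YP_N^{(N,\e)}.
\]
Now take bias $-\ell$ and degree at most $N+\ell$. By \eqref{gauge}, the multiples of $(1-v)^\ell$ form an invariant subspace, on which the operator is that of bias $\ell$ and degree $N$. On the quotient $\C[v]/(1-v)^\ell$ the determinant is $E_\ell^{(-\ell)}$. Thus $\nu^\ell E_\ell^{(-\ell)}$ satisfies \eqref{div} on every baseline. Being a polynomial in the energy, it equals $A^{(\ell)}$.
\end{proof}

\begin{rem}
For the AQRM, put $t=1-v$. The equation $(\Lambda+Y)\varphi=0$ becomes
\begin{equation}\label{kummer}
t\varphi_{tt}+(1+\e-xt)\varphi_t+\Big(xN+\frac y{1-t}\Big)\varphi=0.
\end{equation}
Since $\varphi_\e'=O(|\log v|)$ at $v=0$, formula \eqref{wr} gives $\Pi_\e=e^{-x/2}\varphi_\e|_{t=1}$. For $y=\e=0$ this is $e^{-x/2}{}_1F_1(-N;1;x)$, the Laguerre function of the usual adiabatic approximation.
\end{rem}

\section{Exact quantization by constraint functions}\label{sec:quant}

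We now compute the two-sided infinite continuant. Cutting it at two different zeros of $w$ gives the main theorem.

\subsection{The Hill determinant}

\begin{prop}\label{hill}
Let $W(\xi)=L(\xi-1)R(\xi)-w(\xi)L(\xi-2)R(\xi+1)$. Then
\[
\pi^2(1-\kappa)W(\xi)=\sin\pi\xi\,\sin\pi(\xi-\e)-\pi^2Y\,\Pi_\e\Pi_{-\e}.
\]
\end{prop}

\begin{proof}
Expanding the continuants in \eqref{RL} at the site $\xi$ gives
\[
R(\xi)=d(\xi)R(\xi+1)-w(\xi+1)R(\xi+2),\qquad L(\xi)=d(\xi)L(\xi-1)-w(\xi)L(\xi-2).
\]
It follows that the entire function $W$ has period $1$.

Let $|\operatorname{Im}\xi|\to\infty$ with $\operatorname{Re}\xi$ bounded. Then $\beta(\xi+k)\to\kappa$ uniformly in $k\in\Z$, and $\sum_k|\xi+k|^{-2}\to0$. By \eqref{asym}, Lemma \ref{conv}(2) and \eqref{refl}, both $\Gamma(\xi)\Gamma(\xi-\e)R(\xi)$ and $\Gamma(-\xi)\Gamma(\e-\xi)L(\xi)$ tend to $1/(1-\kappa)$. Euler's reflection formula then gives
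\[
\frac{\pi^2W(\xi)}{\sin\pi\xi\,\sin\pi(\xi-\e)}\longrightarrow\frac1{(1-\kappa)^2}-\frac\kappa{(1-\kappa)^2}=\frac1{1-\kappa}.
\]
So $\pi^2(1-\kappa)W(\xi)-\sin\pi\xi\sin\pi(\xi-\e)$ is entire, has period $1$ and is $o(e^{2\pi|\operatorname{Im}\xi|})$. It is therefore constant.

We evaluate it at $\xi=0$. Since $w(0)=w(1)=0$ and $d(0)=-Y$, we have $W(0)=-YL(-1)R(1)$. By \eqref{refl} and the evenness in Proposition \ref{sym}, $(1-\kappa)L(-1)R(1)=\Pi_\e\Pi_{-\e}$.
\end{proof}

\subsection{The spectrum}

Put $D=R(-N)$ and $\widetilde D=L(-N-1)$, both entire functions of the energy. For the 2pAQRM we write $D=D_\rho^{(\e)}(z)$.

\begin{thm}\label{main}
For the AQRM, and for each parity $\rho$ of the 2pAQRM,
\begin{equation}\label{master}
\sin\pi N\,\sin\pi(N+\e)-\frac{\pi^2\Delta^2}\nu\,\Pi_\e\Pi_{-\e}=\pi^2(1-\kappa)\,D\,\widetilde D .
\end{equation}
The zeros of the two factors are as follows.
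\begin{enumerate}
\item The zeros of $D$, with multiplicity, are exactly the eigenvalues (of parity $\rho$ for the 2pAQRM).
\item For the 2pAQRM, $\widetilde D(z)=D^{(-\e)}_{1-\rho}(-z)$. Its zeros are the negatives of the eigenvalues of parity $1-\rho$, and they satisfy $z\le\Delta/\tau+|\e|-\frac12$.
\item For the AQRM, the zeros of $\widetilde D$ satisfy $\operatorname{Re}\lambda\le3g^2+\Delta+\frac{|\e|}2-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $w(-N)=0$, identity \eqref{master} is Proposition \ref{hill} at $\xi=-N$. The formula in (2) follows from \eqref{refl}, because $(z,\e,\rho)\mapsto(-z,-\e,1-\rho)$ sends $N$ to $-N-1$.

Next we show that neither factor vanishes identically. For the 2pAQRM, the left side of \eqref{master} is
\begin{equation}\label{odd}
\tfrac12\cos\pi\e-\tfrac12(-1)^\rho\sin\pi z-\tfrac14\pi^2\Delta^2\Pi_\e(z)\Pi_{-\e}(z),
\end{equation}
and its odd part is nonzero by Proposition \ref{sym}. For the AQRM, let $N\to-\infty$ along the reals. On the sites $\xi=j-N$, $j\ge0$, both $\beta(\xi)$ and $d(\xi)/(\xi(\xi-\e))-1$ are uniformly $O(1/|N|)$, and $\beta(-N)=0$. Lemma \ref{conv}(3) gives $D\neq0$. The same argument with \eqref{refl} and $N\to+\infty$ gives $\widetilde D\ne0$.

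Finite combinations of number states form a core for the Hamiltonian, which is bounded below and has compact resolvent. By the min-max principle, the $j$-th eigenvalue of $H^{[k]}$ decreases to the $j$-th eigenvalue of the Hamiltonian as $k\to\infty$. Lemma \ref{minors}, \eqref{RL} and Hurwitz's theorem now prove (1). The bound in (2) follows from $H_\e^{2p}\ge\tau(\frac12-|\e|)-\Delta$.

For (3), form the matrices $X,B$ of Lemma \ref{minors} on the sites $\xi=j-N$, $-k\le j\le-1$. There $b(\xi)=xj<0$, so the off-diagonal part of $B$ is skew-Hermitian. The Hermitian part of $\left[\begin{smallmatrix}X&\Delta\\\Delta&B\end{smallmatrix}\right]$ is therefore at most $3g^2+\Delta+\frac{|\e|}2-1-\operatorname{Re}\lambda$. Where this is negative, the determinant $K[-N-k,-N-1]$ does not vanish, and Hurwitz's theorem applies again.
\end{proof}

Inserting Proposition \ref{sym} in \eqref{master} makes the hyperelliptic curve appear.

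\begin{cor}\label{hyper}
For $\e=\ell\in\Z_{\ge0}$, the quantization condition \eqref{QC} reads
\[
\sin^2\pi N=\pi^2\Delta^2A^{(\ell)}\,\Pi_\ell^2\quad\text{\rm(AQRM)},\qquad
\sin^2\pi N=\frac{\pi^2\Delta^2}{4(2\tau)^{2\ell}}A^{(\ell)}\,\Pi_\ell^2\quad\text{\rm(2pAQRM)}.
\]
\end{cor}

\begin{ex}
For the QRM, Corollary \ref{hyper} gives \eqref{QRM} up to the sign. To fix the sign, recall that the parity sectors carry the operators $a^\dag a+g(a+a^\dag)\pm\Delta(-1)^{a^\dag a}$. Their eigenvalues are simple and analytic in $\Delta$, so each satisfies one of the two equations identically. First-order perturbation theory gives
\[
N=n\pm(-1)^n\Delta e^{-x/2}{}_1F_1(-n;1;x)+O(\Delta^2).
\]
This selects the sign in \eqref{QRM} when ${}_1F_1(-n;1;x)\neq0$, and the other values of $g$ follow by continuity.
\end{ex}

On a baseline we have
\begin{equation}\label{base}
L(-1)=K[-N,-1]\,L(-N-1)=(-\nu)^{-N}P_N^{(N,\e)}\,\widetilde D,
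\end{equation}
so $\Pi_\e$ is there a multiple of the constraint polynomial. Freezing $\Pi_{\pm\e}$ on the nearest baselines and linearizing the sines leads to the shape of the generalized adiabatic approximation. Formula \eqref{base} also explains the non-Juddian exceptional eigenvalues. For the QRM, these are excluded above a threshold in \cite{BL26}.

\begin{cor}
Consider the 2pAQRM with $\e=\ell\in\Z_{\ge0}$ and $\Delta>0$, and let $N\in\Z_{\ge0}$. Then $\lambda=\tau(2N+\rho+\frac12+\ell)$ is an eigenvalue of parity $\rho$ if and only if $P_{N+\ell}^{(N+\ell,\rho,-\ell)}=0$ or $-\lambda$ is an eigenvalue of parity $1-\rho$.
\end{cor}

\begin{proof}
We have $D=-YK[-N,-1]R(1)$, and $R(1)$ is a nonzero multiple of $\Pi_{-\ell}$. By \eqref{base}, $D$ is a nonzero multiple of $P_N^{(N,\rho,\ell)}P_{N+\ell}^{(N+\ell,\rho,-\ell)}D^{(\ell)}_{1-\rho}(-z)$. The first factor divides the second.
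\end{proof}

\section{Scattering poles and degeneracies of the 2pAQRM}\label{sec:deg}

In this section we consider only the two-photon model. We first identify its two spectral determinants with the boundary values of a single function.

\subsection{Schr\"odinger picture}

For $0\le x\le1$, the potential in \eqref{S} is a power series in $e^{-2s}$ that converges for $s>0$. The Frobenius method gives the \emph{Jost solution}
\[
J(s,z)=e^{zs}\Big(\frac1{\Gamma(1-z)}+\sum_{j\ge1}c_j(z)e^{-2js}\Big)
\]
of $\mathcal S\psi=-z^2\psi$, entire in $z$ and continuous in $x$. For $x<1$ it extends to all $s\in\R$. Let $\psi_0,\psi_1$ be the even and odd solutions with $\psi_0(0)=\psi_1'(0)=1$. The \emph{Jost functions} are $F_\rho=J\psi_\rho'-J'\psi_\rho$, that is,
\[
F_0(z)=-\partial_sJ(0,z),\qquad F_1(z)=J(0,z).
\]
Their zeros are the even and odd scattering poles of $\mathcal S$: bound states if $\operatorname{Re}z<0$, and resonances otherwise.

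\begin{thm}\label{jost}
We have
\[
F_\rho(z)=\sqrt\pi\,2^{1+z-\rho}\,\tau^{z+\e+\rho+1/2}\,D_\rho^{(\e)}(z).
\]
Hence the eigenvalues of $H_\e^{2p}/\tau$ are the scattering poles of $\mathcal S$, with the same parities and multiplicities.
\end{thm}

\begin{proof}
Put $t=\sinh s/\sqrt{\cosh^2s-x}$ and $p=\e+\frac12-z$. Then
\[
1-t^2=\frac{\tau^2}{\cosh^2s-x},\qquad\cosh^2s=\frac{1-xt^2}{1-t^2},\qquad\frac{dt}{ds}=\frac{(1-t^2)\sqrt{1-xt^2}}\tau .
\]
The substitution
\begin{equation}\label{subst}
\psi=(1-t^2)^{-z/2}(1-xt^2)^{\e/2+1/4}u(t)
\end{equation}
turns $\mathcal S\psi=-z^2\psi$ into
\begin{multline}\label{ueq}
(1-t^2)(1-xt^2)u''-2t\big[(1-z)(1-xt^2)+x(1+\e)(1-t^2)\big]u'\\
+\big[xp(p+2)t^2+\tau^2p(p+2z)-p+y\big]u=0.
\end{multline}
For $u=\sum u_nt^n$ and $\xi=(n+p)/2$, this says
\begin{equation}\label{urec}
(n+2)(n+1)u_{n+2}=4d(\xi)u_n-4x\xi(\xi-1)u_{n-2}.
\end{equation}
If $n=2k+\rho$, then $\xi=k-N$ and $b(\xi)=xn(n-1)/4$. So the solution corresponding to $\psi_\rho$ has
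\[
u_{2k+\rho}=\tau^\rho\,\frac{4^kK[-N,-N+k-1]}{(2k+\rho)!}=\Big(\sqrt\pi\,(\tau/2)^\rho D^{(\e)}_\rho(z)+o(1)\Big)k^{-z-1},
\]
by \eqref{RL} and the duplication formula.

Let $z<0$. Then $(1-t^2)^{-z}u(t)\to\sqrt\pi(\tau/2)^\rho\Gamma(-z)D_\rho^{(\e)}(z)$ as $t\uparrow1$. Since $1-t^2\sim4\tau^2e^{-2s}$, we obtain
\[
e^{zs}\psi_\rho(s)\to C:=\sqrt\pi\,(\tau/2)^\rho(2\tau)^z\tau^{\e+1/2}\,\Gamma(-z)D^{(\e)}_\rho(z).
\]
Evaluating the Wronskian at $s=+\infty$ gives $F_\rho=-2zC/\Gamma(1-z)$. This is the formula for $z<0$, and both sides are entire.
\end{proof}

In particular, the negative eigenvalues correspond to the bound states of $\mathcal S$, so their parities alternate. The right side of \eqref{master} equals $\frac\pi2F_\rho(z)F_{1-\rho}(-z)$. By \eqref{odd}, the even and odd spectral determinants therefore satisfy a functional equation that contains no parameter of the model:
\[
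F_1(z)F_0(-z)-F_0(z)F_1(-z)=\frac2\pi\sin\pi z.
\]

\begin{rem}
At the single coupling $g=1/2$, a reduction to a potential well is known \cite{Lo20,C20}. For the AQRM, generalized P\"oschl--Teller potentials appear in \cite{GLDB}, where the Rabi energy enters the potential. The operator \eqref{S} does not depend on the energy.
\end{rem}

\subsection{Crossings of even and odd levels}

Families of such crossings at $\lambda\in\tau\Z$ were found in \cite{MS19}, and in later work reviewed in \cite[\S7.2]{RBW26}. The following theorem describes all of them.

\begin{thm}\label{opp}
A number $\lambda$ is an eigenvalue of $H_\e^{2p}$ in both parities if and only if $\lambda=\tau n$ for an integer $n\ge1$ and
\[
A^{(n)}\Big(\e;\frac1{4g^2},\frac{\Delta^2}{4g^2}\Big)=0.
\]
\end{thm}

\begin{proof}
By Theorem \ref{jost}, the condition is $F_0(z)=F_1(z)=0$, which means that $J(\cdot,z)$ vanishes identically. Its leading coefficient $1/\Gamma(1-z)$ forces $z=n\in\Z_{\ge1}$.

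Comparing \eqref{urec} with \eqref{mono} shows that \eqref{ueq} is the equation $(\Lambda+Y)(t^pu)=0$ in the variable $v=1/(xt^2)$. Put $v^*=xv=t^{-2}$. Since $b(0)=\frac x4\big((z-\e-1)^2-\frac14\big)$, the formula for $\Lambda$ gives
\[
\Lambda+Y=x\,(\Lambda^*+Y/x),
\]
where $\Lambda^*$ is the two-photon operator in the variable $v^*$ with $(x,\e,z)$ replaced by $(1/x,-z,-\e)$. The point $s=+\infty$ is $v^*=1$. By \eqref{subst}, $J$ is a nonvanishing factor times the Frobenius solution $\varphi^*_{-z}$ of this operator. By \eqref{frob} and the polynomial identity $A^{(n)}=4^nE_n^{(-n)}$, the solution $\varphi^*_{-n}$ vanishes identically exactly when $A^{(n)}(-\e;1/x,y/x)=0$. Finally, $A^{(n)}$ is even in its first argument.
\end{proof}

\begin{ex}
For $n=1$ the condition is $\Delta^2+\e^2=\frac14$. For $n=2$ and $\e=0$ it is $\Delta^4+(16g^2-\frac52)\Delta^2+\frac9{16}=0$.
\end{ex}

Let $Q_{\alpha,\beta}$ be the NCHO, with $\alpha,\beta>0$ and $\alpha\beta>1$. By Nakahama's theorem \cite{N24}, the equation $Q_{\alpha,\beta}f=Ef$ is equivalent, parity by parity, to the eigenvalue problem of $H_0^{2p}$ with
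\[
x=\frac1{\alpha\beta},\qquad z=\frac{(\alpha+\beta)E}{2\sqrt{\alpha\beta(\alpha\beta-1)}},\qquad\Delta=\tau z\,\frac{|\alpha-\beta|}{\alpha+\beta}.
\]
The spectrum of $Q_{\alpha,\beta}$ is positive, and $z>\Delta/\tau$ for $E>0$. So no mirror root occurs, and Theorems \ref{main} and \ref{opp} give the following.

\begin{cor}\label{ncho}
The eigenvalues of $Q_{\alpha,\beta}$ of parity $\rho$ are exactly the numbers $E>0$ for which
\[
\sin\tfrac\pi2\big(z-\rho-\tfrac12\big)=\pm\tfrac\pi2\Delta\,\Pi_0(z)
\]
holds with one of the signs. An eigenvalue occurs in both parities if and only if $z=n\in\Z_{\ge1}$ and
\[
A^{(n)}\Big(0;\,\alpha\beta,\ n^2(\alpha\beta-1)\big(\tfrac{\alpha-\beta}{\alpha+\beta}\big)^2\Big)=0.
\]
\end{cor}

\subsection{Density of Juddian points}

The tridiagonal form also settles the density conjecture of \cite[\S4.2]{RBW26}. Its analogue for the QRM is due to Kumar and Rudnick \cite{KR25}. We use the moment method of \cite{KMS}.

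\begin{prop}
Fix $\rho$, $\e$, $y\ge0$ and $0<x_1<x_2<1$. For all large integers $N$, the polynomial $P_N^{(N,\rho,\e)}(\cdot,y)$ has a zero in $[x_1,x_2]$. Hence the constraint curves are dense in the strip $|g|<1/2$.
\end{prop}

\begin{proof}
We have $P_N=\det(y-4M)$, where $M=M(x)$ is real symmetric tridiagonal, with diagonal $k((1+x)k+\e-xz)$, $1\le k\le N$, and off-diagonal $\sqrt{w(1-k)}$, $2\le k\le N$. Expanding the trace over closed paths gives
\[
\frac1N\operatorname{tr}\Big(\frac M{N^2}\Big)^m\to\frac1\pi\int_0^\pi\!\!\int_0^1h^m\,ds\,d\phi,\qquad h=s\big((1+x)s-2x+2\sqrt x(1-s)\cos\phi\big).
\]
The set $h=0$ has measure zero. So the proportion of eigenvalues of $M$ below $y/4$ tends to the normalized measure of the set $h<0$, namely
\[
\frac1\pi\int_{\arccos\sqrt x}^\pi\Big(1-\frac{1-x}{1+x-2\sqrt x\cos\phi}\Big)d\phi=\frac2\pi\arcsin\sqrt x.
\]
This is strictly increasing. For large $N$, some eigenvalue therefore crosses $y/4$ between $x_1$ and $x_2$.
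\end{proof}

\section{The excellent approximation}\label{sec:EA}

Corollary \ref{hyper} shows why the curves $A^{(\ell)}=0$ attract eigenvalues: where the coefficient of $A^{(\ell)}$ is large, $A^{(\ell)}$ must be small. In this section we make this quantitative.

\subsection{The one-photon model}

\begin{thm}\label{EA1}
Fix $\Delta>0$ and $\e=\ell\in\Z_{\ge1}$, and let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of the AQRM. For large $x=4g^2$, the polynomial $A^{(\ell)}$ has $\ell$ simple real zeros $\alpha_j=-g^2+\frac\ell2-j-\Delta^2/x+O(x^{-2})$, $1\le j\le\ell$, and
\[
\lambda_{\ell-j}-\alpha_j=(-1)^{j-1}\frac{(j-1)!}{(\ell-j)!}\,\Delta^2\,x^{\ell-2j}e^{-x}\Big(1+O\Big(\frac{\log x}x\Big)\Big).
\]
\end{thm}

\begin{proof}
\emph{The zeros.} By Proposition \ref{sym}, $A^{(\ell)}$ is the determinant of $\Lambda_{-\ell,x}+y$ on $\C[t]/t^\ell$, where $t=1-v$. Multiplication by $v$ has determinant $1$, so we may use the operator in \eqref{kummer}, with $(N,\e)$ replaced by $(N+\ell,-\ell)$. Its matrix is $x\operatorname{diag}(N+\ell,\dots,N+1)$ plus a fixed matrix with diagonal entries $y$. Hence the zeros are $N=-j-y/x+O(x^{-2})$, and within $O(1/x)$ of $-j$ we have
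\begin{equation}\label{der}
\partial_NA^{(\ell)}=(-1)^{j-1}(j-1)!\,(\ell-j)!\,x^\ell\big(1+O(1/x)\big).
\end{equation}

\emph{The constraint function.} Let $-\ell-1\le N\le-\frac12$. For $y=0$, the Frobenius solution of \eqref{kummer} is $\phi(t)={}_1F_1(-N;1+\ell;xt)/\ell!$. It is positive and uniformly comparable to $e^{xt}(1+xt)^{-N-1-\ell}$. Write $\varphi_\ell=\phi m$ and $\omega=t^{1+\ell}e^{-xt}\phi^2$. Then
\[
m(t)=1-\int_0^t\frac{y\,I(s,t)}{s(1-s)}\,m(s)\,ds,\qquad I(s,t)=\int_s^t\frac{\omega(s)}{\omega(r)}\,dr.
\]
Since $\omega(s)/\omega(r)\le C(s/r)^2e^{-x(r-s)/2}$ for $r\ge s$, we have $I(s,t)\le C\min(s,1-s,1/x)$. Thus $m=1+O(x^{-1}\log x)$ on $[0,1]$. The asymptotic formula for ${}_1F_1$ now gives
\begin{equation}\label{big}
\Pi_\ell=e^{-x/2}\phi(1)m(1)=\frac{e^{x/2}x^{-N-1-\ell}}{\Gamma(-N)}\big(1+O(x^{-1}\log x)\big).
\end{equation}

\emph{The eigenvalues.} After displacing each component separately, $H^{1p}_\ell+g^2$ becomes $a^\dag a+\frac\ell2\sigma_z$ plus a uniformly bounded operator that tends weakly to zero as $g\to\infty$. Since $a^\dag a$ has compact resolvent, the resolvents converge in norm. So the value of $N$ at $\lambda_{\ell-j}$ tends to $-j$.

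By Corollary \ref{hyper} and \eqref{big}, $A^{(\ell)}(\lambda_{\ell-j})$ is exponentially small, and hence so is $\lambda_{\ell-j}-\alpha_j$. In particular $N=-j-y/x+O(x^{-2})$. Substituting this back,
\[
A^{(\ell)}(\lambda_{\ell-j})=\frac{\sin^2\pi N}{\pi^2y\,\Pi_\ell^2}=(j-1)!^2\,y\,x^{2\ell-2j}e^{-x}\big(1+O(x^{-1}\log x)\big).
\]
Division by \eqref{der} completes the proof.
\end{proof}

\subsection{The two-photon model}

Here strong coupling means $g\uparrow\frac12$, the limit of spectral collapse.

\begin{thm}\label{EA2}
Fix $0<\Delta<\frac12$ and $\e\in\R$, put $\mu=\sqrt{\frac14-\Delta^2}$, and let $g\uparrow\frac12$.
\begin{enumerate}
\item In each parity, the spectrum of $H_\e^{2p}/\tau$ converges locally, with multiplicity, to the multiset $\{2j+1+\mu\pm\e:j\in\Z_{\ge0}\}$.
\item Let $\e=\ell\in\Z_{\ge1}$. For $g$ near $\frac12$, the polynomial $A^{(\ell)}(z)$ has $2\ell$ simple real zeros $\pm\alpha_j$, $0\le j<\ell$, where $\alpha_j\to2j+1+\mu-\ell$. In each parity, exactly one eigenvalue of $H^{2p}_\ell/\tau$ has this limit, and it equals $\alpha_j+O(\tau^{2\mu})$.
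\end{enumerate}
\end{thm}

\begin{proof}
On $[0,1]$, write $\mathcal S\psi=-z^2\psi$ as $\psi''+\frac y{s^2+\tau^2}\psi=q_\tau\psi$. As $\cosh^2s-x=\sinh^2s+\tau^2$, the function $q_\tau$ is uniformly bounded and converges pointwise as $\tau\to0$.

The even and odd solutions of $U''+\frac y{1+r^2}U=0$ are
\[
U_\rho=r^\rho\,{}_2F_1\big(\tfrac{2\rho-1+2\mu}4,\tfrac{2\rho-1-2\mu}4;\rho+\tfrac12;-r^2\big)\sim C_\rho r^{\frac12+\mu},\qquad
C_\rho=\frac{\Gamma(\rho+\frac12)\Gamma(\mu)}{\Gamma(\frac{2\rho-1+2\mu}4)\Gamma(\frac{2\rho+3+2\mu}4)}\ne0.
\]
Let $U_\pm\sim r^{1/2\pm\mu}$ be the Frobenius solutions at $r=+\infty$. Variation of constants gives
\begin{gather*}
\psi_\rho(s)=\tau^\rho U_\rho(s/\tau)+\int_0^s\mathcal G_\tau(s,r)q_\tau(r)\psi_\rho(r)\,dr,\\
\mathcal G_\tau(s,r)=\frac\tau{2\mu}\big[U_+(s/\tau)U_-(r/\tau)-U_-(s/\tau)U_+(r/\tau)\big].
\end{gather*}
For $0<r\le s$, the kernel converges as $\tau\to0$ and is $O\big((s+\tau)^{1/2+\mu}(r+\tau)^{1/2-\mu}\big)$. So $\tau^{1/2+\mu-\rho}\psi_\rho/(s+\tau)^{1/2+\mu}$ solves a Volterra equation whose data are uniformly bounded and converge pointwise. Dominated convergence in the Neumann series gives $\tau^{1/2+\mu-\rho}\psi_\rho\to C_\rho\psi_*$, where $\psi_*$ is the solution for $x=1$ with $\psi_*\sim s^{1/2+\mu}$ at $0$. Explicitly,
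\[
\psi_*=(\sinh s)^{\frac12+\mu}(\cosh s)^{\frac12+\e}\,{}_2F_1\big(\tfrac{1+\mu+\e+z}2,\tfrac{1+\mu+\e-z}2;1+\mu;-\sinh^2s\big).
\]
By the differential equation, the derivatives also converge for $s>0$. The bounds are locally uniform in $z$, hence so is the convergence.

We take the Wronskian with $J$, and compute its limit by Gauss's connection formula at $s=+\infty$, first for $z<0$. This gives, locally uniformly in $z$,
\begin{equation}\label{limit}
\tau^{\frac12+\mu-\rho}F_\rho(z)\longrightarrow\frac{2^{1+z}C_\rho\,\Gamma(1+\mu)}{\Gamma(\frac{1+\mu+\e-z}2)\,\Gamma(\frac{1+\mu-\e-z}2)}.
\end{equation}
Theorem \ref{jost} and Hurwitz's theorem prove (1).

For (2), identity \eqref{master} and Proposition \ref{sym} give
\[
\tau^{2\mu}F_\rho(z)F_{1-\rho}(-z)=c_\tau A^{(\ell)}(z)\,\Pi_\ell(z)^2+O(\tau^{2\mu}),
\]
locally uniformly, with a real constant $c_\tau$. By \eqref{limit}, the left side converges to an entire function. Since $2\mu\notin\Z$, the limit has simple zeros at the $2\ell$ distinct points $\pm(2j+1+\mu-\ell)$, $0\le j<\ell$.

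Near each of these points, the left side and $A^{(\ell)}\Pi_\ell^2$ each have exactly one zero. The two zeros are real, simple and $O(\tau^{2\mu})$ apart. A simple zero of $A^{(\ell)}\Pi_\ell^2$ is a zero of $A^{(\ell)}$, and near $2j+1+\mu-\ell$ the zero of the left side belongs to $F_\rho(z)$. Finally, the coefficient of $z^2$ in $\Lambda$ is $xv/4$, so $A^{(\ell)}$ has leading term $x^\ell z^{2\ell}$ and no further zeros.
\end{proof}

\begin{rem}\label{scope}
Theorem \ref{EA2} also marks the limits of the approximation proposed in \cite[\S6.2]{RBW26}. By (1), no eigenvalue approaches the zeros $-\alpha_j$. The ground state is not approximated either: $-\partial_r^2-y/(1+r^2)$ has a negative eigenvalue, so rescaling a test function shows that $\lambda_0/\tau\to-\infty$. Moreover, (2) gives
\[
A^{(\ell)}(z;1,y)=\prod_{j=0}^{\ell-1}\big(z^2-(2j+1-\ell+\mu)^2\big).
\]
Both sides are polynomials in $y$, so this holds for all $\Delta$. If $\Delta>\frac12$, then $\mu$ is imaginary, and $A^{(\ell)}$ has no real zero for $g$ near $\frac12$.
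\end{rem}

\end{document}
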